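\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{proposition*}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Monic polynomials and symplectic structures]{Monic Alexander polynomials, the Thurston norm and symplectic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a closed, oriented, irreducible $3$--manifold such that $S^1\times N$ is symplectic. Friedl and Vidussi showed that the twisted Alexander polynomials associated to the finite quotients of $\pi_1(N)$ are monic, with degrees prescribed by the Thurston norm. We give a short proof of their theorem, in which the Thurston norm is reached by a covering space argument. The proof does not use Donaldson's submanifolds, Kronheimer's refined adjunction inequality, or the theorems of Agol and Wise.
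\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a closed, oriented, connected $3$--manifold. By a construction of Thurston \cite{Th76}, a fibration of $N$ over the circle gives rise to a symplectic form on $S^1\times N$. Friedl and Vidussi established the converse in two stages. In \cite{FV08} they proved that a symplectic form forces the twisted Alexander polynomials of $N$ to look like those of a fibered manifold, and in \cite{FV11} that only fibered manifolds have such polynomials.

Our aim is to simplify the first stage. Its main result, \cite[Theorem~4.3]{FV08}, is restated and proved in full as Theorem \ref{thm:main} below. In one variable it says the following.

\begin{proposition*}
Suppose that $N$ is irreducible and that $\varphi\in H^1(N)$ is the K\"unneth component of a symplectic form on $S^1\times N$. If $\alpha\colon\pi_1(N)\to G$ is an epimorphism onto a finite group, then $\Delta^\alpha_{N,\varphi}$ is monic and
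\[ \deg\Delta^\alpha_{N,\varphi}=|G|\,\|\varphi\|_T+2\dv\varphi_G. \]
\end{proposition*}

Here $\|\varphi\|_T$ is the Thurston norm, and $\dv\varphi_G$ is the divisibility of the restriction $\varphi_G$ of $\varphi$ to $\ker\alpha$.

Let $K$ be the canonical class. The theorems of Taubes and of Meng and Taubes give the proposition with $K\cdot\varphi$ in place of $\|\varphi\|_T$, and McMullen's inequality gives $K\cdot\varphi\le\|\varphi\|_T$. The difficulty lies in the opposite inequality,
\begin{equation}\label{eq:goal}
\|\varphi\|_T\le K\cdot\varphi .
\end{equation}

The original proof of \eqref{eq:goal} goes back to Kronheimer \cite{Kr99} and Vidussi \cite{Vi03}. It represents a multiple of the symplectic class by one of Donaldson's surfaces \cite{Do96} and applies Kronheimer's refined adjunction inequality. That inequality depends in turn on Gabai's taut foliations, on their perturbation to contact structures, and on Seiberg--Witten theory for manifolds with contact boundary. A second proof \cite{FV13} shows directly that $\varphi$ is fibered, using hyperbolization together with the work of Wise and Agol on subgroup separability. There is also a Floer--theoretic approach, due to Kutluhan and Taubes \cite{KT09}. Sikorav \cite{Si19} deduces fibering from monicness when $\pi_1(N)$ is virtually residually torsion--free nilpotent, a property that he obtains for hyperbolic manifolds from Agol's work.

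We derive \eqref{eq:goal} from a statement about finite covers (Theorem \ref{thm:norm}).

\begin{proposition*}
Let $N$ be irreducible, $\varphi\in H^1(N)$ primitive and $k\in\Z$. Suppose that for every finite cover $q\colon N'\to N$ the Alexander polynomial $\Delta_{N',q^*\varphi}$ is monic of degree $k\deg q+2\dv q^*\varphi$. Then $\|\varphi\|_T\le k$.
\end{proposition*}

To prove it we cut $N$ along a norm minimizing surface and make three observations. First, in large finite covers the cut manifold is close to being a homology product. Second, monicness forces its Betti numbers with generic abelian coefficients to be multiples of the degree of the cover, so with these coefficients it is exactly a homology product. Third, the Frobenius map supplies finite characters that remain generic under all deck translations, and the corresponding covers of $N$ detect the norm.

Besides the theorems of Taubes, Meng--Taubes and McMullen, and standard properties of Alexander polynomials, we use three results. They are the existence of sutured manifold hierarchies, L\"uck's approximation theorem, and the residual finiteness of the fundamental groups of Haken manifolds. The last of these rests on Thurston's hyperbolization theorem. It is the one deep input that the original proof does without, while \cite{FV11} and \cite{FV13} both require it.

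Several ideas are borrowed. Section \ref{sec:sw} collects known material, and passing to finite covers is the idea of \cite{FV08}. Proposition \ref{prop:taut} is a theorem of Herrmann \cite{Her18}, who proved it by virtual fibering. We prove it instead by running L\"uck's argument for mapping tori \cite{Lu94b} along a hierarchy; see \cite{Du25} for related work on $L^2$--torsion and sutured decompositions. Generic characters of finite covers were used to detect the Thurston norm in \cite{FV15}, again by way of virtual fibering. The use of Sylow subgroups and torsion--free quotients in Lemma \ref{lem:sylow} is modeled on work on the Atiyah conjecture \cite{LS07}, and the use of the Frobenius map in Lemma \ref{lem:frob} follows an idea of Borisov and Sapir \cite{BS05}.

\medskip
\noindent{\bf Organization of the paper:} Section \ref{sec:sw} recalls the Alexander polynomials and the constraints that Seiberg--Witten theory imposes on them. Section \ref{sec:covers} proves the three observations above. In Section \ref{sec:main} they are combined to bound the Thurston norm, and the main theorem is deduced.

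\medskip
\noindent{\bf Notations and conventions:} Except for sutured manifolds, $3$--manifolds are closed, oriented and connected. Coefficients are in $\Z$ unless indicated. We put $\pi=\pi_1(N)$ and $H=H_1(N)/\mathrm{Tor}$. If $F$ is a finitely generated free abelian group, we write $e^x$ for the monomial of $\Z[F]$ given by $x\in F$, and $Q(F)$ for the field of fractions of $\Z[F]$; for $F=\Z$ we use the variable $t$. For $K\in H^2(N)$, we denote by $\PD K$ the image in $H$ of its Poincar\'e dual, and set $K\cdot\psi=\psi(\PD K)$. A Laurent polynomial is \emph{monic} if both of its extreme coefficients are $\pm1$, and its degree is the difference of its extreme exponents.

\section{Symplectic products and monic polynomials}\label{sec:sw}

\subsection{Polynomials and norms}
For a closed oriented surface $S$, let $\chi_-(S)$ be the sum of $-\chi$ over the components other than spheres. The Thurston norm $\|\psi\|_T$ of $\psi\in H^1(N)$ is the least value of $\chi_-$ on an embedded surface dual to $\psi$. It extends to a seminorm on $H^1(N;\R)$ whose unit ball is a polyhedron \cite{Th86}. Faces are understood to be open. A seminorm that vanishes identically is regarded as having a top--dimensional face at infinity. The cone over it is $H^1(N;\R)\setminus\{0\}$ if $b_1(N)>1$, and either of the two open rays if $b_1(N)=1$.

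Let $\alpha\colon\pi\to G$ be an epimorphism onto a finite group, $q\colon N_G\to N$ the corresponding cover, and $f\colon H\to F$ a nonzero homomorphism to a free abelian group. The twisted Alexander polynomial $\Delta^\alpha_{N,f}\in\Z[F]$ is the order of the $\Z[F]$--module $H_1(N;\Z[G][F])$. We omit $\alpha$ when $G$ is trivial, and $f$ when it is the identity of $H$. We normalize these polynomials to be symmetric \cite{Tu86}, and equalities between them are meant up to sign. We put $\psi_G=q^*\psi$ and
\[ \|\psi\|_A^\alpha=2\max\{\psi(x)\mid x\in\supp\Delta_N^\alpha\}. \]

Three standard facts will be used. Shapiro's lemma gives
\begin{equation}\label{eq:shapiro}
\Delta^\alpha_{N,f}=\Delta_{N_G,\,f\circ q_*}.
\end{equation}
The functoriality of Milnor torsion \cite[\S1.1]{Tu86} gives
\begin{equation}\label{eq:change}
\Delta_{N,f}=\begin{cases}
(e^g-2+e^{-g})\,f(\Delta_N)&\text{if $b_1(N)>1$ and $f(H)=\Z g$},\\
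f(\Delta_N)&\text{otherwise.}
\end{cases}
\end{equation}
McMullen's inequality \cite[Theorem~1.1]{McM02} states that, for $\psi\in H^1(N)$,
\begin{equation}\label{eq:mcm}
\|\psi\|_A\le\|\psi\|_T+\begin{cases}0&\text{if $b_1(N)>1$},\\ 2\dv\psi&\text{if $b_1(N)=1$}.\end{cases}
\end{equation}

Monicness will enter the proof through the following lemma.

\begin{lemma}\label{lem:free}
If $\psi\in H^1(N)$ is primitive and $\Delta_{N,\psi}$ is monic, then $H_1(\ker\psi)$ is free abelian of rank $\deg\Delta_{N,\psi}$, where $\ker\psi\subset\pi$.
\end{lemma}

\begin{proof}
Choose a Heegaard splitting. By handle slides and Euclid's algorithm we can arrange that $\psi$ takes the values $(1,0,\dots,0)$ on the standard generators of each handlebody. In the chain complex of the infinite cyclic cover, $\partial_1$ and $\partial_3$ then have entries $(t-1,0,\dots,0)$ up to units. So the first row and column of $\partial_2$ vanish, and the remaining square block is a presentation matrix for $W=H_1(\ker\psi)$ over $\Z[t^{\pm1}]$. Its determinant is $\Delta_{N,\psi}$.

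This determinant is monic and annihilates $W$, so $W$ is a finitely generated abelian group. For any field $\mathbb F$ the dimension of $W\otimes\mathbb F$ is the degree of the determinant over $\mathbb F$, which is always $\deg\Delta_{N,\psi}$. Hence $W$ is free of that rank.
\end{proof}

\subsection{The Seiberg--Witten constraints}
Let $\omega$ be a symplectic form on $X=S^1\times N$, with $N$ oriented so that $\omega$ induces the product orientation. Write $[\omega]=[d\theta]\wedge\varphi+\eta$, where $[d\theta]$ generates $H^1(S^1)$ and $\eta\in H^2(N;\R)$. The \emph{K\"unneth component} $\varphi\in H^1(N;\R)$ is nonzero, because $[\omega]^2>0$. Let $K$ be the canonical class and $\s_\omega$ the canonical spin$^c$ structure, so that $c_1(\s_\omega)=-K$.

We have $b^+(X)=b_1(N)$. If this number is $1$, the Seiberg--Witten invariants $\SW$ of $X$ are taken in the chamber determined by $\omega$, and $h$ denotes the generator of $H$ with $\varphi(h)>0$.

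\begin{theorem}\label{thm:sw}\
\begin{enumerate}
\item {\rm(Taubes \cite{Ta94,Ta95}; see also \cite[\S13.3]{MS17}.)} We have $\SW(\s_\omega)=\pm1$. If $\s\ne\s_\omega$ and $\SW(\s)\neq0$, then $c_1(\s)\cdot[\omega]>-K\cdot[\omega]$.
\item {\rm(Meng--Taubes \cite{MeT96}, with the dimensional reduction of \cite{OT98}.)} Let $\s$ range over the spin$^c$ structures on $N$, pulled back to $X$. The sum $\sum_\s\SW(\s)\,e^{\frac12\PD c_1(\s)}$ equals $\pm\Delta_N$ if $b_1(N)>1$. If $b_1(N)=1$, it is a series whose product with $e^h-2+e^{-h}$ equals $\pm\Delta_N$.
\end{enumerate}
\end{theorem}

The following consequence is well known; compare \cite{Kr99,Vi03}.

\begin{proposition}\label{prop:vertex}
The class $K$ is pulled back from $N$. There is exactly one element $\lambda\in\supp\Delta_N$ at which $\varphi$ is maximal. Its coefficient is $\pm1$, and
\[ \lambda=\begin{cases}\frac12\PD K&\text{if $b_1(N)>1$},\\ \frac12\PD K+h&\text{if $b_1(N)=1$}.\end{cases} \]
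\end{proposition}

\begin{proof}
Write $K=\kappa+[d\theta]\wedge\xi$ with $\kappa\in H^2(N)$ and $\xi\in H^1(N)$, and suppose that $\xi\neq0$. The self--covers of $S^1$ pull $\omega$ back to symplectic forms on $X$ with the distinct canonical classes $\kappa+n[d\theta]\wedge\xi$, $n\ge1$. Each of these has invariant $\pm1$. However, for a fixed metric and small perturbations, only finitely many spin$^c$ structures have a nonempty moduli space of nonnegative expected dimension \cite{Mo96}. This is a contradiction if $b_1(N)>1$. If $b_1(N)=1$, then $K^2=2\chi(X)+3\sigma(X)=0$ gives $\kappa\cdot\xi=0$. The wall--crossing numbers of these classes are proportional to $\kappa\cdot\xi$ \cite{LL95}, so they vanish and the same contradiction arises. Thus $\xi=0$. As $H^1(N)$ is torsion--free, $\s_\omega$ is also pulled back from $N$.

For a pulled back structure we have $c_1(\s)\cdot[\omega]=\varphi(\PD c_1(\s))$. By Theorem \ref{thm:sw}(1), the sum in Theorem \ref{thm:sw}(2) therefore has a unique $\varphi$--minimal term, namely $\pm e^{-\frac12\PD K}$. So the unique $\varphi$--minimal term of $\Delta_N$ is $\pm e^{-\lambda}$, and we conclude by symmetry.
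\end{proof}

If $q\colon N'\to N$ is a finite cover, then $\omega$ lifts to a symplectic form on $S^1\times N'$ with K\"unneth component $q^*\varphi$ and canonical class $q^*K$. Moreover $q_*\PD q^*K=\deg q\cdot\PD K$. Applying Proposition \ref{prop:vertex} and \eqref{eq:change} to $N'$, and \eqref{eq:mcm} to $N$, we obtain the following.

\begin{corollary}\label{cor:monic}
Let $\psi\in H^1(N)$ be a positive multiple of $\varphi$. For every finite cover $q\colon N'\to N$, the polynomial $\Delta_{N',q^*\psi}$ is monic of degree $(K\cdot\psi)\deg q+2\dv q^*\psi$. Furthermore $K\cdot\psi\le\|\psi\|_T$.
\end{corollary}

\section{Twisted homology and finite covers}\label{sec:covers}

\subsection{Towers of covers and taut sutured manifolds}
We write $b(X,A)$ for the sum of the rational Betti numbers of a pair. A \emph{tower} over a connected complex $X$ is a sequence of finite regular covers $X_i\to X$ whose groups are nested and have trivial intersection. If a space $Z$ maps to $X$, we denote by $Z_i$ the pull--back of $X_i$ to $Z$.

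\begin{theorem}[L\"uck {\cite[Theorem~0.1]{Lu94a}}]\label{thm:luck}
Let $X$ be a finite connected complex with residually finite fundamental group, and $A$ a subcomplex. The limit
\[ \beta(X,A)=\lim_{i\to\infty}\frac{b(X_i,A_i)}{\deg X_i} \]
exists and is the same for all towers.
\end{theorem}

The limit is the total $L^2$--Betti number, but we will not need this. For disconnected $X$ we sum over the components. Independence of the tower has two immediate consequences.
\begin{enumerate}
\item[(a)] The number $\beta$ is multiplicative under finite covers.
\item[(b)] Let $(Z,B)$ be a finite pair, and let $Z\to X$ be $\pi_1$--injective on each component of $Z$. Then $b(Z_i,B_i)/\deg X_i\to\beta(Z,B)$ for any tower over $X$, even if $X$ is not compact.
\end{enumerate}

We follow \cite{Ga83} for sutured manifolds $(M,\gamma)$. Such a manifold is \emph{taut} if $M$ is irreducible and $R(\gamma)=R_+(\gamma)\cup R_-(\gamma)$ is incompressible and norm minimizing in $H_2(M,\gamma)$. Decomposing along a surface $F$ gives a sutured manifold $(M',\gamma')$, where $M'$ is $M$ cut open along $F$. Let $F_\pm\subset\partial M'$ be the two copies of $F$. Up to collars, $R_\pm(\gamma')$ is the surface
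\[ R'_\pm=F_\pm\cup\big(R_\pm(\gamma)\text{ cut open along }\partial F\big). \]

\begin{theorem}[Gabai {\cite[Theorem~4.2]{Ga83}}]\label{thm:gabai}
A connected taut sutured manifold with nonempty boundary can be reduced to a product sutured manifold by finitely many decompositions, through taut sutured manifolds. At each step the decomposing surface $F$ is connected, and no component of $\partial F$ bounds a disk in $R(\gamma)$.
\end{theorem}

\begin{proposition}\label{prop:taut}
Let $(M,\gamma)$ be a connected taut sutured manifold with nonempty boundary and residually finite fundamental group. Then $\beta(M,R_\pm(\gamma))=0$.
\end{proposition}

\begin{proof}
The claim is clear for a product. By Theorem \ref{thm:gabai} it suffices to show that $\beta(M,R_\pm(\gamma))\le\beta(M',R'_\pm)$ for one step of the hierarchy. We treat $R=R_-(\gamma)$, the other case being symmetric.

The surfaces $R'_\pm$ are incompressible in $M'$. The subsurface $F_\pm$ is $\pi_1$--injective in $R'_\pm$, since otherwise a component of $\partial F$ would bound a disk in $R(\gamma)$. Hence $F_\pm$ is $\pi_1$--injective in $M'$, and each component of $M'$ is $\pi_1$--injective in $M$. In particular residual finiteness passes down the hierarchy.

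Triangulate $M$ with $F$ and $R$ as subcomplexes, and let $c$ be the number of cells of $M'$. For $m\ge3$, form an $m$--fold cover $\widehat M$ of $M$ from copies $W_1,\dots,W_m$ of $M'$, gluing $F_+\subset W_j$ to $F_-\subset W_{j+1}$ cyclically. Let $\widehat R$ be the preimage of $R$. Build $\widehat M$ from $\widehat R$ by attaching $W_1,\dots,W_m$ in this order. For $1<j<m$, the piece $W_j$ is attached along its copy of $R'_-$. The first and last pieces each add at most $c$ cells. Pull back a tower over $M$. Excision and the exact sequences of triples give
\[ b(\widehat M_i,\widehat R_i)\le(m-2)\,b\big(M'_i,(R'_-)_i\big)+2c\deg M_i. \]
Dividing by $\deg M_i$ and using (a) and (b), we get
\[ m\,\beta(M,R)\le(m-2)\,\beta(M',R'_-)+2c. \]
Now divide by $m$ and let $m\to\infty$.
\end{proof}

\subsection{Generic coefficients and Sylow subgroups}
The next lemma turns approximate vanishing into exact vanishing.

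\begin{lemma}\label{lem:sylow}
Let $X$ be a connected complex with fundamental group $\G$, and let $\G'\subset\G$ be a normal subgroup of finite index $n$. Assume that $H_1(\G'')$ is free abelian of finite rank whenever $\G'\subset\G''\subset\G$, and put $L=H_1(\G')$. Let $(Z,B)$ be a pair of finite subcomplexes of $X$, with preimage $(Z',B')$ in the cover corresponding to $\G'$. If $b(Z',B')<n$, then $H_*(Z',B';Q(L))=0$.
\end{lemma}

\begin{proof}
Let $d$ be the total dimension of $H_*(Z',B';Q(L))$. The augmentation $\Z[L]\to\Z$ can only lower the ranks of the boundary maps, so $d\le b(Z',B')<n$. It is therefore enough to show that $|P|$ divides $d$ for every Sylow subgroup $P$ of $\G/\G'$. Let $E$ be the preimage of $P$ in $\G/[\G',\G']$, so that $E/L=P$.

We claim that every nontrivial subgroup $U\subset E$ maps onto $\Z$. This is clear if $U\subset L$. Otherwise the image $\overline U$ of $U$ in $P$ is a nontrivial group of prime power order, so $H_1(\overline U)\ne0$. Let $\G''\subset\G$ be the preimage of $\overline U$. The surjection $U\to H_1(\overline U)$ factors through $H_1(\G'')$. Thus $U$ has nonzero image in a free abelian group, which proves the claim.

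Passing from $U$ to the kernel of a map onto $\Z$ lowers the rank of $U\cap L$. So $E$ is poly--$\Z$, and $\Z[E]$ is a domain, being an iterated skew Laurent polynomial ring over $\Z$. The nonzero $P$--invariant elements of $\Z[L]$ are central in $\Z[E]$; let $D$ be the domain obtained by inverting them. Every nonzero element of $\Z[L]$ divides the product of its $P$--translates, so $D=Q(L)\otimes_{\Z[L]}\Z[E]$. A domain of finite dimension over a subfield is a division ring. Hence $D$ is a division ring, of dimension $|P|$ over $Q(L)$.

Finally, $E$ acts on the cover of $X$ corresponding to $[\G',\G']$, preserving the preimage of $(Z,B)$. This makes $H_*(Z',B';Q(L))$ a vector space over $D$, so $|P|$ divides $d$.
\end{proof}

\subsection{Finite characters and the Frobenius map}
We extend a character $\rho\colon L\to\Fbar^\times$ linearly to a ring homomorphism $\Z[L]\to\Fbar$.

\begin{lemma}\label{lem:frob}
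Let $T$ be an automorphism of $L=\Z^r$, and let $f\in\Z[L]$ be nonzero. For each prime $p$, the group $A_p=L/(p-T)L$ is finite of order prime to $p$. Among its characters $\rho\colon A_p\to\Fbar^\times$, the proportion of those satisfying
\[ \rho(T^jf)\ne0\quad\text{for all }j\in\Z \]
tends to $1$ as $p\to\infty$.
\end{lemma}

\begin{proof}
We have $\det(p-T)\equiv\pm1\pmod p$. This gives the first claim, and also $|A_p|=|\det(p-T)|\sim p^r$.

A character of $A_p$ satisfies $\rho(Tx)=\rho(x)^p$ for $x\in L$. Since $f$ has integer coefficients, $\rho(T^{j+1}f)=\rho(T^jf)^p$ for all $j$. So the stated condition reduces to $\rho(f)\ne0$. The algebra $\Fbar[A_p]$ is a product of copies of $\Fbar$ indexed by the characters. Hence the number of characters with $\rho(f)\ne0$ is the rank of multiplication by $f$ on $\Fbar[A_p]$.

Write $I(m)=\{0,\dots,m-1\}^r$. Choose an integer $c$ bounding the operator norm of $T$ for the sup norm. After multiplying $f$ by a monomial we may also assume that $\supp f\subset I(c)$. Let $p$ be so large that $p>2c$ and $f\not\equiv0\pmod p$. Nonzero elements of $(p-T)L$ have norm at least $p-c$, so $I(p-c)$ injects into $A_p$. Multiplication by $f$ is injective on $\Fbar[L]$, and it carries the span of $I(p-2c)$ into the span of $I(p-c)$. The rank in question is therefore at least $(p-2c)^r\sim|A_p|$.
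\end{proof}

\section{Main results}\label{sec:main}

\subsection{Monic polynomials and the Thurston norm}

\begin{theorem}\label{thm:norm}
Let $N$ be an irreducible $3$--manifold, $\varphi\in H^1(N)$ a primitive class and $k\in\Z$. Suppose that for every finite cover $q\colon N'\to N$ the polynomial $\Delta_{N',q^*\varphi}$ is monic of degree $k\deg q+2\dv q^*\varphi$. Then $\|\varphi\|_T\le k$.
\end{theorem}

\begin{proof}
Put $\G=\ker\varphi$. Call a subgroup of $\G$ \emph{admissible} if it has the form $\G\cap\pi'$ with $\pi'$ of finite index in $\pi$. Let $q\colon N'\to N$ be the cover corresponding to $\pi'$, and let $d=\dv q^*\varphi$. Then $\deg q=d\,[\G:\G\cap\pi']$, and $\Delta_{N',q^*\varphi}(t)=\Delta_{N',q^*\varphi/d}(t^d)$ by \eqref{eq:change}. So Lemma \ref{lem:free} shows that
\begin{equation}\label{eq:rank}
H_1(\G')\cong\Z^{\,k[\G:\G']+2}\quad\text{for every admissible }\G'.
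\end{equation}

Choose an incompressible surface $S$ dual to $\varphi$, with no sphere components and with $-\chi(S)=\|\varphi\|_T$. It need not be connected. Cutting $N$ along $S$ gives an irreducible sutured manifold $M$ with $\gamma=\emptyset$, whose surfaces $R_\pm$ are the two copies of $S$. A surface in $M$ homologous to $R_+\cup R_-$ is dual to $2\varphi$ in $N$, so it has $\chi_-\ge2\|\varphi\|_T$. Hence every component of $M$ is taut. Since $N$ is Haken, $\pi$ is residually finite \cite{He87}, and Proposition \ref{prop:taut} gives $\beta(M,R_\pm)=0$.

\smallskip
\emph{Step 1: a cover in which $M$ is generically a homology product.}
The infinite cyclic cover $N_\infty$ has fundamental group $\G$ and is a chain of copies of $M$ indexed by $\Z$. Let $\pi'\subset\pi$ be a normal subgroup of finite index, and put $\G'=\G\cap\pi'$, $n=[\G:\G']$ and $L=H_1(\G')$. Let $Y\to N_\infty$ be the cover corresponding to $\G'$. Denote by $Y_j$ the preimage of the $j$--th copy of $M$, and put $\Sigma_j=Y_{j-1}\cap Y_j$. Each $\Sigma_j$ is an $n$--fold cover of $S$.

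As $\pi'$ runs through a nested sequence with trivial intersection, the covers $Y$ form a tower over $N_\infty$. Their degrees tend to infinity, because $\G$ contains the fundamental group of a component of $S$. By property (b) we can fix $\pi'$ so that
\[ n\ge3,\qquad b(Y_0,\Sigma_0)<n,\qquad b(Y_0,\Sigma_1)<n. \]
Every $\G''$ between $\G'$ and $\G$ equals $\G\cap\G''\pi'$, so it is admissible. By \eqref{eq:rank} and Lemma \ref{lem:sylow}, the pairs $(Y_0,\Sigma_0)$ and $(Y_0,\Sigma_1)$ are acyclic over $Q(L)$.

For each nonzero boundary map in the two chain complexes over $\Z[L]$, choose a nonzero minor of maximal size. Let $f\in\Z[L]$ be the product of these minors. A character $\rho$ of $L$ with $\rho(f)\neq0$ preserves the ranks of the boundary maps, so
\begin{equation}\label{eq:acyclic}
H_*(Y_0,\Sigma_0;\rho)=H_*(Y_0,\Sigma_1;\rho)=0\quad\text{whenever }\rho(f)\ne0.
\end{equation}

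\smallskip
\emph{Step 2: counting characters.}
Choose $\tau\in\pi$ with $\varphi(\tau)=1$. It acts on $Y$ as a deck transformation over $N$, taking $Y_j$ to $Y_{j+1}$. Let $T$ be the induced automorphism of $L=H_1(Y)$. Apply Lemma \ref{lem:frob} to $T$ and $f$, and call a character $\rho$ of $A_p$ \emph{good} if $\rho(T^jf)\ne0$ for all $j$. The proportion $u_p$ of good characters tends to $1$.

Let $\rho$ be good. Applying \eqref{eq:acyclic} to $\rho\circ T^j$ and translating by $\tau^j$, we see that $(Y_j,\Sigma_j)$ and $(Y_j,\Sigma_{j+1})$ are acyclic with coefficients in $\rho$, for every $j$. Now $Y$ is obtained from $\Sigma_0$ by attaching the pieces $Y_j$ one at a time, in both directions. Excision and passage to the limit give $H_*(Y;\rho)\cong H_*(\Sigma_0;\rho)$. In particular
\[ \dim H_1(Y;\rho)\ge-\chi(\Sigma_0)=n\,\|\varphi\|_T. \]

The kernel $\G_p$ of $\G'\to A_p$ is normalized by $\tau$, because $(p-T)L$ is $T$--invariant. So $\G_p=\G\cap\G_p\langle\tau\rangle$ is admissible, of index $n|A_p|$ in $\G$. Since $p$ does not divide $|A_p|$, Shapiro's lemma gives $H_1(\G_p;\Fbar)=\bigoplus_\rho H_1(Y;\rho)$, the sum being over all characters of $A_p$. Comparing dimensions with \eqref{eq:rank}, we find
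\[ u_p\,|A_p|\,n\,\|\varphi\|_T\le k\,n\,|A_p|+2. \]
Dividing by $n|A_p|$ and letting $p\to\infty$ yields $\|\varphi\|_T\le k+2/n<k+1$. As $\|\varphi\|_T$ and $k$ are integers, the theorem follows.
\end{proof}

\subsection{The twisted polynomials of a symplectic product}
We can now prove the theorem of Friedl and Vidussi. When $b_1(N)=1$, we write $\dv q_*$ for the index of the image of $H_1(N_G)$ in $H$. As before, $h$ is the generator of $H$ on which $\varphi$ is positive.

\begin{theorem}\label{thm:main}
Let $N$ be an irreducible $3$--manifold, and let $\omega$ be a symplectic form on $S^1\times N$ with K\"unneth component $\varphi$ and canonical class $K$. Then $\varphi$ lies in the cone $\R_+F_T$ over a top--dimensional face $F_T$ of the Thurston unit ball, and $\|\psi\|_T=K\cdot\psi$ on this cone. Given an epimorphism $\alpha\colon\pi\to G$ onto a finite group, put
\[ \lambda_G=\begin{cases}\frac{|G|}2\PD K&\text{if $b_1(N)>1$},\\[2pt] \frac{|G|}2\PD K+(\dv q_*)\,h&\text{if $b_1(N)=1$}.\end{cases} \]
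Then the following hold for all $\psi\in\R_+F_T\cap H^1(N)$.
\begin{enumerate}
\item The element $\lambda_G$ is a vertex of the Newton polyhedron of $\Delta^\alpha_N$ with coefficient $\pm1$, and
\[ \|\psi\|^\alpha_A=2\psi(\lambda_G)=|G|\,\|\psi\|_T+\begin{cases}0&\text{if $b_1(N)>1$},\\ 2\dv\psi_G&\text{if $b_1(N)=1$}.\end{cases} \]
If $b_1(N)>1$, then $F_T\subset|G|F^\alpha_A$, where $F^\alpha_A$ is the top--dimensional face of the unit ball of $\|\cdot\|_A^\alpha$ dual to $\lambda_G$.
\item The polynomial $\Delta^\alpha_{N,\psi}$ is monic of degree $|G|\,\|\psi\|_T+2\dv\psi_G$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\nu$ is a small closed $1$--form on $N$, then $\omega+d\theta\wedge\nu$ is symplectic, with canonical class $K$ and K\"unneth component $\varphi+[\nu]$. These components fill a neighborhood $U$ of $\varphi$ in $H^1(N;\R)$. Every rational class in $U$ has a primitive positive multiple $\psi$, for which Corollary \ref{cor:monic} and Theorem \ref{thm:norm} give $\|\psi\|_T=K\cdot\psi$. By continuity this equality holds on all of $U$. The Thurston norm is thus linear near $\varphi$. So $\varphi$ lies in the open cone $C=\R_+F_T$ over a top--dimensional face, and the equality holds throughout $C$. (If $\|\varphi\|_T=0$, linearity near $\varphi$ forces the norm and $\PD K$ to vanish, and $F_T$ is the face at infinity.)

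Suppose first that $b_1(N)=1$. Then $C$ is the open ray through $\varphi$, and (2) follows from \eqref{eq:shapiro} and Corollary \ref{cor:monic}. The primitive class $\psi_0\in C$ identifies $H$ with $\Z$ and $\Delta^\alpha_N$ with $\Delta^\alpha_{N,\psi_0}$, and $\dv q^*\psi_0=\dv q_*$. So $\Delta^\alpha_N$ is symmetric and monic of degree $2\psi_0(\lambda_G)$. This gives (1).

Suppose now that $b_1(N)>1$. The image of $q_*$ has finite index in $H$, so $b_1(N_G)>1$, and \eqref{eq:shapiro} and \eqref{eq:change} give $\Delta^\alpha_N=q_*(\Delta_{N_G})$. By Proposition \ref{prop:vertex} applied to $N_G$, the element $\lambda_G=\frac12q_*\PD q^*K$ has coefficient $\pm1$ in $\Delta^\alpha_N$. For any $x\in\supp\Delta_N^\alpha$ and $\psi\in C$ we have
\[ 2\psi(x)\le\|\psi_G\|_A\le\|\psi_G\|_T\le|G|\,\|\psi\|_T=2\psi(\lambda_G). \]
Here the second inequality is \eqref{eq:mcm} for $N_G$, and the third comes from lifting surfaces. Both extend from integral to real classes by homogeneity and continuity.

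The linear function $\psi\mapsto\psi(\lambda_G-x)$ is therefore nonnegative on the open set $C$, and so it is positive there unless $x=\lambda_G$. In other words, every $\psi\in C$ attains its maximum on $\supp\Delta^\alpha_N$ at $\lambda_G$ and nowhere else. Hence $\lambda_G$ is a vertex, $C\subset\R_+F^\alpha_A$, and $\|\psi\|_A^\alpha=2\psi(\lambda_G)=|G|\,\|\psi\|_T$ on $C$. This proves (1).

It also shows that, for integral $\psi\in C$, the symmetric polynomial $\psi(\Delta^\alpha_N)$ is monic of degree $|G|\,\|\psi\|_T$. By \eqref{eq:shapiro} and \eqref{eq:change},
\[ \Delta^\alpha_{N,\psi}=\big(t^{\dv\psi_G}-2+t^{-\dv\psi_G}\big)\,\psi(\Delta^\alpha_N), \]
and (2) follows.
\end{proof}

\begin{remark}
Theorem \ref{thm:norm} makes no reference to the product $S^1\times N$. For a symplectic circle bundle over $N$ with nontorsion Euler class, the polynomials of the finite covers are shown in \cite{FV13} to be monic with degrees as in Corollary \ref{cor:monic}. The role of $K$ is played there by a class $\zeta\in H^2(N)$ that pulls back to the canonical class. Friedl and Vidussi note that they know no direct proof of $\zeta\cdot\varphi=\|\varphi\|_T$, and that this is why they appeal to their vanishing theorem. For irreducible $N$, Theorem \ref{thm:norm} and McMullen's inequality provide one.
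\end{remark}

\begin{thebibliography}{McM02}

\bibitem[BS05]{BS05} A. Borisov, M. Sapir, {\em Polynomial maps over finite fields and residual finiteness of mapping tori of group endomorphisms}, Invent. Math. 160: 341--356 (2005)

\bibitem[Do96]{Do96} S. K. Donaldson, {\em Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44: 666--705 (1996)

\bibitem[Du25]{Du25} J. Duan, {\em Universal $L^2$-torsion and sutured decomposition for 3-manifolds}, arXiv:2512.01305 (2025)

\bibitem[FV08]{FV08} S. Friedl, S. Vidussi, {\em Twisted Alexander polynomials and symplectic structures}, Amer. J. Math. 130: 455--484 (2008)

\bibitem[FV11]{FV11} S. Friedl, S. Vidussi, {\em Twisted Alexander polynomials detect fibered 3-manifolds}, Ann. of Math. 173: 1587--1643 (2011)

\bibitem[FV13]{FV13} S. Friedl, S. Vidussi, {\em A vanishing theorem for twisted Alexander polynomials with applications to symplectic 4-manifolds}, J. Eur. Math. Soc. 15: 2027--2041 (2013)

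\bibitem[FV15]{FV15} S. Friedl, S. Vidussi, {\em The Thurston norm and twisted Alexander polynomials}, J. Reine Angew. Math. 707: 87--102 (2015)

\bibitem[Ga83]{Ga83} D. Gabai, {\em Foliations and the topology of 3-manifolds}, J. Differential Geom. 18: 445--503 (1983)

\bibitem[He87]{He87} J. Hempel, {\em Residual finiteness for 3-manifolds}, Combinatorial group theory and topology, Ann. of Math. Stud. 111: 379--396, Princeton Univ. Press (1987)

\bibitem[Her18]{Her18} G. Herrmann, {\em Sutured manifolds and $\ell^2$-Betti numbers}, arXiv:1804.09519 (2018)

\bibitem[Kr99]{Kr99} P. Kronheimer, {\em Minimal genus in $S^1\times M^3$}, Invent. Math. 135: 45--61 (1999)

\bibitem[KT09]{KT09} \c{C}. Kutluhan, C. H. Taubes, {\em Seiberg--Witten Floer homology and symplectic forms on $S^1\times M^3$}, Geom. Topol. 13: 493--525 (2009)

\bibitem[LL95]{LL95} T.-J. Li, A. Liu, {\em General wall crossing formula}, Math. Res. Lett. 2: 797--810 (1995)

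\bibitem[LS07]{LS07} P. Linnell, T. Schick, {\em Finite group extensions and the Atiyah conjecture}, J. Amer. Math. Soc. 20: 1003--1051 (2007)

\bibitem[L\"u94a]{Lu94a} W. L\"uck, {\em Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4: 455--481 (1994)

\bibitem[L\"u94b]{Lu94b} W. L\"uck, {\em $L^2$-Betti numbers of mapping tori and groups}, Topology 33: 203--214 (1994)

\bibitem[MS17]{MS17} D. McDuff, D. Salamon, {\em Introduction to symplectic topology}, third edition, Oxford Univ. Press (2017)

\bibitem[McM02]{McM02} C. T. McMullen, {\em The Alexander polynomial of a 3-manifold and the Thurston norm on cohomology}, Ann. Sci. \'Ecole Norm. Sup. (4) 35: 153--171 (2002)

\bibitem[MeT96]{MeT96} G. Meng, C. H. Taubes, {\em SW = Milnor torsion}, Math. Res. Lett. 3: 661--674 (1996)

\bibitem[Mo96]{Mo96} J. W. Morgan, {\em The Seiberg--Witten equations and applications to the topology of smooth four-manifolds}, Mathematical Notes 44, Princeton Univ. Press (1996)

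\bibitem[OT98]{OT98} C. Okonek, A. Teleman, {\em 3-dimensional Seiberg--Witten invariants and non-K\"ahlerian geometry}, Math. Ann. 312: 261--288 (1998)

\bibitem[Si19]{Si19} J.-C. Sikorav, {\em Fibered cohomology classes in dimension three, twisted Alexander polynomials and Novikov homology}, arXiv:1911.03251 (2019)

\bibitem[Ta94]{Ta94} C. H. Taubes, {\em The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1: 809--822 (1994)

\bibitem[Ta95]{Ta95} C. H. Taubes, {\em More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2: 9--13 (1995)

\bibitem[Th76]{Th76} W. P. Thurston, {\em Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55: 467--468 (1976)

\bibitem[Th86]{Th86} W. P. Thurston, {\em A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 339: 99--130 (1986)

\bibitem[Tu86]{Tu86} V. Turaev, {\em Reidemeister torsion in knot theory}, Russian Math. Surveys 41, no. 1: 119--182 (1986)

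\bibitem[Vi03]{Vi03} S. Vidussi, {\em Norms on the cohomology of a 3-manifold and SW theory}, Pacific J. Math. 208: 169--186 (2003)

\end{thebibliography}

\end{document}
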